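\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\J}{\mathsf{J}}

\title{\bfseries Two-Dimensional Dilaton Supergravity\\
with Any Number of Supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pure two-dimensional dilaton supergravity with $(N,N)$
supersymmetry for every $N$, in closed form and to all orders in the
fermions. For an arbitrary bosonic potential, which need not be linear in
the kinetic term of the dilaton, we determine exactly when a nonsingular
extension with minimal field content exists. The criterion is the same for
all $N\ge2$, and the chiral cases $(p,q)$, $p\ne q$, are settled as well.
A maximally supersymmetric anti-de Sitter vacuum requires additional fields
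if $N\ge2$. With a gauged $SO(N)$, every prepotential with a single simple
zero yields a dilaton supergravity which is nonsingular for small
R-charge. With several zeros a new obstruction appears for $N\ge3$.

The method is a change of coordinates on the target space of a graded
Poisson Sigma Model. It reduces the Jacobi identities for all $N$ to one
scalar differential equation, in the simplest case the inviscid Burgers
equation. The minimal models are solved explicitly.
\end{abstract}

%*********************************************************************
\section{Introduction}

In two spacetime dimensions black holes can be studied for a whole function
space of gravity theories at once \cite{GKV}. In first order form these
theories read
\begin{equation}\label{FOG}
  L=\int \phi\,d\omega+X^aDe_a+\epsilon\,v(\phi,Y),\qquad Y=\half X^aX_a ,
\end{equation}
with zweibein $e_a$, spin connection $\omega$, volume form $\epsilon$ and
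dilaton $\phi$. The usual dilaton theories, among them spherically reduced
gravity and the Jackiw-Teitelboim (JT) model, have
\begin{equation}\label{vdil}
  v=V(\phi)+YZ(\phi).
\end{equation}
For potentials nonlinear in $Y$ see \cite{GRZ}. On classical solutions with
nonconstant dilaton
\begin{equation}\label{leaf}
  \frac{dY}{d\phi}=-v(\phi,Y).
\end{equation}
The integration constant of this equation is the mass, and the zeros of $Y$
are the horizons.

Supergravity versions of (\ref{vdil}) with $(1,1)$ supersymmetry were
obtained in superspace \cite{Howe,PS} and as nonlinear gauge theories
\cite{Ikeda,Izq,Strobl}. The second approach uses the fact that (\ref{FOG})
is a Poisson Sigma Model \cite{Ikeda,SS}, so that a fermionic extension of
its target space bracket gives a locally supersymmetric action. Ertl,
Kummer and Strobl \cite{EKS} found the general solution of the graded
Jacobi identities with one Majorana spinor. They pointed out that the
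framework admits any number $N$ of spinors, but did not solve the
identities for $N>1$. They also observed that an extension is often
singular where the bosonic theory is not. Bergamin and Kummer \cite{BK1}
then showed that natural conditions on the supersymmetry algebra select one
family among these solutions, labelled by $Z$ and a prepotential $u(\phi)$.

General potentials are also available for $(2,2)$ supersymmetry with a
gauged $U(1)$ \cite{NP,BK2,BK3}. These models have recently been applied to
deformations of JT supergravity \cite{Hey}. Ungauged $(2,2)$ theories appear
in \cite{GGW,BK2,BK3}; the ones solved in \cite{BK3} contain inverse powers
of the Casimir function. For more supersymmetry one knows the linear (JT)
theories based on $osp(N|2)$ and $psu(1,1|2)$ \cite{CFG,HITZ}, superspace
geometries \cite{TM,KR}, and matter coupled theories with particular
potentials \cite{OS}. To our knowledge the following question has remained
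open:

\emph{Given $v(\phi,Y)$ and an arbitrary number of supersymmetries, when
does (\ref{FOG}) have a supergravity extension without new singularities,
and what is its action?}

With the definitions of Sec.~\ref{sec:def}, and with $I$ denoting the range
of the dilaton, our results are these.
\begin{itemize}
\item[(A)] Solutions of the scalar equation (\ref{master}) give explicit
  Poisson superalgebras (\ref{U})--(\ref{EF}) for every $N$, with or
  without a gauged $SO(N)$. For $N\ge2$ they exhaust, locally, the $O(N)$
  covariant minimal extensions with nonzero prepotential.
\item[(B)] For $N\ge2$ a regular minimal $(N,N)$ extension exists if and
  only if (\ref{leaf}) has a solution on all of $I$ which is everywhere
  positive or identically zero. For $p\ne q$ a regular minimal $(p,q)$
  extension exists if and only if $v(\phi,0)\equiv0$. No R-symmetry is
  assumed here.
\item[(C)] Suppose that all solutions of (\ref{leaf}) extend over $I$, as
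  they do for (\ref{vdil}), and that one of them is $u^2$, where $u$ is
  smooth with exactly one zero, which is simple. Then for every $N$ there
  is a regular gauged extension with prepotential $u$.
\item[(D)] In a regular gauged extension with $N\ge3$ the quantity
  $u'^2\exp\int^\phi v_Y(\phi,u^2)\,d\phi$ has the same value at all zeros
  of $u$.
\end{itemize}

Sec.~\ref{sec:gPSM} sets up the problem and Sec.~\ref{sec:Jacobi} derives
the algebras. Their completeness and the criterion (B) are proved in
Sec.~\ref{sec:min}. The gauged theories, (C) and (D), are the subject of
Sec.~\ref{sec:gauged}. Actions for particular models and their solutions
follow in Sec.~\ref{sec:action}. Conventions are collected in
App.~\ref{app}.

%*********************************************************************
\section{Graded Poisson Sigma Model}\label{sec:gPSM}

\subsection{Outline of the approach}

A graded Poisson tensor $P^{IJ}=\{X^I,X^J\}$ defines the action
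\begin{equation}\label{gPSM}
  L=\int dX^IA_I+\half P^{IJ}A_JA_I ,
\end{equation}
which as a consequence of the Jacobi identity is invariant under
\cite{Strobl,EKS}
\begin{equation}\label{symm}
  \delta X^I=P^{IJ}\epsilon_J,\qquad
  \delta A_I=-d\epsilon_I-(\partial_IP^{JK})\epsilon_KA_J .
\end{equation}
For $N$ spinors $P^{IJ}$ contains terms up to order $2N$ in the fermions, so
an order by order solution is impractical. Instead we transform a linear
bracket by a target space diffeomorphism. This strategy was proposed in
Sec.~4 of \cite{EKS}, together with its difficulty: the result must have a
prescribed bosonic part. We overcome it by admitting transformations which
are singular at horizons. The condition that the transformed bracket be a
supergravity algebra will turn out to cancel all poles.

\subsection{Minimal and gauged extensions}\label{sec:def}

Let $I$ be an open interval and let $v$ be smooth on $I\times\R$. We write
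$E=X^{++}$ and $F=X^{--}$, so that $Y=EF$. The chiral components of the
dilatini are $Q_i$ ($i=1,\dots,p$) and $S_j$ ($j=1,\dots,q$), collectively
$\chi^\alpha$. The gauge fields belonging to $(\phi,E,F,Q_i,S_j)$ are
$(\omega,e_{++},e_{--},\psi_{+i},\psi_{-j})$.

A \emph{minimal $(p,q)$ extension} of $v$ is a real graded Poisson bracket
in these variables with
\begin{gather}
  \{\phi,E\}=E,\quad \{\phi,F\}=-F,\quad
  \{\phi,Q_i\}=\half Q_i,\quad \{\phi,S_j\}=-\half S_j, \label{Lor}\\
  \{Q_i,Q_l\}=E\delta_{il},\qquad \{S_j,S_l\}=F\delta_{jl}, \label{susy}\\
  \{E,F\}|=v(\phi,Y),\qquad U_{ij}|=u_{ij}(\phi),
  \qquad U_{ij}:=\{Q_i,S_j\}. \label{body}
\end{gather}
The bar sets the dilatini to zero, and $u_{ij}$ may be any function of
$\phi$. Eq.~(\ref{Lor}) is local Lorentz invariance, and (\ref{susy}) is the
usual supersymmetry algebra (cf.\ \cite{BK1,BK2}). The condition on $U_{ij}$
says that at $\chi=0$ the zweibein transforms in the standard way,
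$\delta e_{\pm\pm}=-\epsilon_{\pm i}\psi_{\pm i}$. The Jacobi identity for
three equal dilatini gives $\{E,Q_i\}=\{F,S_j\}=0$. We call the extension
\emph{regular} if it is smooth for all $(\phi,E,F)\in I\times\R^2$.

For $p=q=N$ the extension is \emph{$O(N)$ covariant} if simultaneous
orthogonal transformations of $Q$ and $S$ preserve the bracket. Then
$u_{ij}=u\,\delta_{ij}$, and $u$ is the \emph{prepotential}.

A \emph{gauged extension} is an $O(N)$ covariant one with additional even
coordinates $T_{ij}=-T_{ji}$, whose gauge fields form an $SO(N)$
connection. The $T_{ij}$ commute with $\phi,E,F$ and generate rotations,
\begin{equation}\label{T}
  \{T_{ij},Q_l\}=Q_i\delta_{jl}-Q_j\delta_{il},
\end{equation}
acting in the same way on $S$ and on each index of $T$. In this case the
bar in (\ref{body}) also sets $T=0$, and `regular' means smooth on an open
set containing all points of $I\times\R^2$ with $T=0$.

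%*********************************************************************
\section{Solution of the Jacobi Identities}\label{sec:Jacobi}

\subsection{The Linear Bracket}

We start from coordinates $(\phi,E,F^0,Q,S^0,T)$ which obey (\ref{Lor}),
(\ref{susy}), (\ref{T}) and
\begin{equation}\label{seed}
\begin{gathered}
  \{Q_i,S^0_j\}=k\phi\,\delta_{ij}-\tfrac k2T_{ij},\qquad
  \{E,F^0\}=-2k^2\phi,\\
  \{E,S^0_j\}=-kQ_j,\qquad \{F^0,Q_i\}=kS^0_i .
\end{gathered}
\end{equation}
For $k=1$ this is the Lie superalgebra $osp(N|2)$. For $k=0$ we omit $T$,
and it is rigid $(N,N)$ supersymmetry. With $T^2=T_{ij}T_{ij}$ define
\begin{equation}
  \sigma=Q\cdot S^0-\tfrac k8T^2,\quad \Xi_i=ES^0_i-k\phi Q_i,\quad
  K=EF^0-k^2\phi^2,\quad C=K+k\sigma .
\end{equation}
Since $\{Q_i,T^2\}=4T_{ij}Q_j$, and likewise for $S^0$, all terms containing
$T$ cancel in
\begin{equation}\label{sig}
  \{Q_i,\sigma\}=\Xi_i,\qquad \{S^0_i,\sigma\}=k\phi S^0_i-F^0Q_i .
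\end{equation}
The brackets of $Q_i$ and $S_i^0$ with $K$ are $-k$ times these
expressions. Hence $C$ commutes with the dilatini, by (\ref{susy}) also with
$E$ and $F^0$, and is a Casimir function. Eq.~(\ref{sig}) also gives
$\{\Xi_i,\sigma\}=-KQ_i$, and $\{E,\sigma\}=-kQ\cdot Q=0$.

Functions $f(\phi,\sigma,C)$ therefore commute among themselves and satisfy
\begin{equation}\label{rules}
  \{E,f\}=-Ef_\phi,\quad \{Q_i,f\}=-\half f_\phi Q_i+f_\sigma\Xi_i,\quad
  \{\Xi_i,f\}=-\half f_\phi\Xi_i-Kf_\sigma Q_i .
\end{equation}
Here subscripts denote partial derivatives in the variables
$(\phi,\sigma,C)$, and $K=C-k\sigma$. Directly from (\ref{seed}),
\begin{equation}\label{QXi}
  \{E,\Xi_i\}=0,\qquad \{Q_i,\Xi_j\}=\tfrac k2\,(Q_iQ_j-ET_{ij}).
\end{equation}
The second bracket is antisymmetric in $i,j$. Applying the derivation
$\{\cdot,\sigma\}$ to its vanishing symmetric part yields
\begin{equation}\label{XiXi}
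  \{\Xi_i,\Xi_j\}=EK\delta_{ij}+\tfrac k2\Pi_{ij},\qquad
  \Pi_{ij}:=Q_i\Xi_j+Q_j\Xi_i .
\end{equation}
For $E\neq0$ we may use $(\phi,E,C,Q,\Xi,T)$ as coordinates, with
$\sigma=Q\cdot\Xi/E-kT^2/8$.

\subsection{Target Space Diffeomorphism}\label{sec:diffeo}

Take two functions $a,b$ of $(\phi,\sigma,C)$ and set
\begin{equation}\label{trafo}
  S_i=\frac{aQ_i+b\,\Xi_i}{E},\qquad F=\frac yE,\qquad
  y:=a^2+Kb^2,\qquad w:=a_\phi b-ab_\phi .
\end{equation}
The coordinates $\phi,E,Q,T$ are kept. Relations (\ref{Lor}), (\ref{T}) and
the first half of (\ref{susy}) remain valid. We assume $b\ne0$ and
$y_C\ne0$ at $\sigma=0$, with $C$ ranging over an interval. By the implicit
function theorem the equations
\begin{equation}\label{implicit}
  Y=y(\phi,\sigma,C),\qquad Q\cdot S=b\,(\sigma+\tfrac k8T^2)
\end{equation}
then determine $\sigma$ and $C$ near $T=0$ as smooth functions of
$(\phi,Y,Q\cdot S,T^2)$. Thus (\ref{trafo}) is a change of coordinates for
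$E\ne0$, while $\sigma$ and $C$ are smooth in the new coordinates at $E=0$
too. For $k=0$ the function $\sigma$ is nilpotent, and $a,b$ may be formal
power series in it.

Let $\Sigma_i=aQ_i+b\,\Xi_i$. We evaluate $\{\Sigma_i,\Sigma_j\}$ with the
product rule (\ref{product}) and (\ref{rules})--(\ref{XiXi}). The bracket
$\{Q_i,\Xi_j\}$ and the products $Q_iQ_j$, $\Xi_i\Xi_j$ drop out by
symmetry:
\begin{align}
  \{\Sigma_i,\Sigma_j\}&=Ey\,\delta_{ij}+\tfrac k2b^2\Pi_{ij}
   +\Big[\big(a\{Q_i,a\}+b\{\Xi_i,a\}\big)Q_j \notag\\
  &\hspace{8em}+\big(a\{Q_i,b\}+b\{\Xi_i,b\}\big)\Xi_j
   +(i\leftrightarrow j)\Big]\notag\\
  &=Ey\,\delta_{ij}+\half(w-y_\sigma)\Pi_{ij}.
\end{align}
Because $\{\Sigma_i,E^{-1}\}=-(a_\phi Q_i+b_\phi\Xi_i)/E$, the factors $1/E$
in (\ref{trafo}) contribute a further term $-w\Pi_{ij}/E^2$, and
\begin{equation}\label{SS}
  \{S_i,S_j\}=F\delta_{ij}-\frac{w+y_\sigma}{2E^2}\,\Pi_{ij}.
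\end{equation}
The second half of (\ref{susy}) therefore holds if $w+y_\sigma=0$, that is
\begin{equation}\label{master}
  a_\phi b-ab_\phi+\partial_\sigma\big[a^2+(C-k\sigma)b^2\big]=0 .
\end{equation}
This equation does not contain $N$.

\subsection{Remaining Brackets}

From (\ref{rules}) and (\ref{QXi}),
\begin{equation}
  E\,U_{ij}=aE\delta_{ij}+\tfrac{kb}2(Q_iQ_j-ET_{ij})
  +(a_\sigma\Xi_i-\half a_\phi Q_i)Q_j
  +(b_\sigma\Xi_i-\half b_\phi Q_i)\Xi_j .
\end{equation}
Insert $\Xi=(ES-aQ)/b$. The only term without an explicit factor $E$ is
$Q_iQ_j$, with coefficient
\begin{equation}
  \frac{kb-a_\phi}2-\frac{aa_\sigma}b+\frac{ab_\phi}{2b}
  +\frac{a^2b_\sigma}{b^2}
  =\frac{y\,b_\sigma}{b^2}-\frac{w+y_\sigma}{2b}.
\end{equation}
By (\ref{master}) and $y=EF$ it is divisible by $E$ as well. The same
happens in $E\{F,Q_i\}=\half y_\phi Q_i-y_\sigma\Xi_i$, because
$y_\sigma=-w$ and $\half y_\phi-aw/b=y\,b_\phi/b$. The brackets with $E$ can
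be read off from (\ref{rules}). Altogether
\begin{align}
  U_{ij}&=a\,\delta_{ij}-\frac{kb}2T_{ij}
    +\Big(\frac ab\Big)_{\!\sigma}S_iQ_j
    -\Big(\frac{b_\phi}{2b}+\frac{ab_\sigma}{b^2}\Big)Q_iS_j \notag\\
    &\quad+\frac{b_\sigma}{b^2}\,(FQ_iQ_j+ES_iS_j), \label{U}\\
  \{E,S_j\}&=-\frac wb\,Q_j-\frac{b_\phi}b\,ES_j,\qquad
  \{F,Q_i\}=\frac wb\,S_i+\frac{b_\phi}b\,FQ_i, \label{ES}\\
  \{E,F\}&=-y_\phi . \label{EF}
\end{align}
No inverse power of $E$ is left. The Jacobi identities hold for $E\ne0$,
where the bracket is the linear one in other coordinates, and hence
everywhere by continuity. Finally, (\ref{body}) holds if
\begin{equation}\label{data}
  a|_{\sigma=0}=u(\phi),\qquad
  y|_{\sigma=0}=u^2+Cb_0^2\ \text{ solves (\ref{leaf}) for each } C,
\end{equation}
where $b_0=b|_{\sigma=0}$.

We have shown: \emph{every solution of (\ref{master}) and (\ref{data}) with
$b\neq0$ and $y_C\ne0$ at $\sigma=0$ defines, for every $N$, an extension of
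$v$ which is smooth at all $(\phi,Y)$ covered by (\ref{data}). It is minimal
for $k=0$ and gauged for $k=1$.}

If $b$ does not depend on $\sigma$, then in terms of $\rho=a/b$
eq.~(\ref{master}) becomes the inviscid Burgers equation with a constant
force,
\begin{equation}\label{Burgers}
  \rho_\phi+2\rho\rho_\sigma=k .
\end{equation}
For $k=0$ and nowhere vanishing initial value $\rho_0$, the function $\rho$
is constant along the characteristics $d\sigma/d\phi=2\rho$. Suppressing the
parameter $C$, Lagrange inversion gives
\begin{equation}\label{rho}
  \rho=\rho_0\Big(\phi-\frac{\sigma}{2\rho}\Big)
  =\rho_0+\sum_{n\ge1}\frac1{n!}\Big(-\frac\sigma2\Big)^n
   \partial_\phi^{\,n-1}\frac{\rho_0'}{\rho_0^{\,n}} ,
\end{equation}
where the first parenthesis is the argument of $\rho_0$. The number of
supersymmetries enters only through $\sigma^{N+1}=0$.

%*********************************************************************
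\section{Minimal Extensions}\label{sec:min}

\subsection{Obstructions}\label{sec:obs}

Consider any regular minimal $(p,q)$ extension, without R-symmetry
assumptions. In this subsection $u$ is the matrix $(u_{ij})$. Let
\begin{equation}
  G=\big(\{\chi^\alpha,\chi^\beta\}|\big)
   =\begin{pmatrix}E&u\\ u^T&F\end{pmatrix}.
\end{equation}
For $E>0$ write
$\{\ln E,\chi^\alpha\}=M^\alpha{}_\beta\chi^\beta+O(\chi^3)$. The bosonic
flow of $\ln E$ keeps $E$ fixed and moves $(\phi,Y)$ along the solutions of
(\ref{leaf}). The Jacobi identity for $(\ln E,\chi^\alpha,\chi^\beta)$ at
$\chi=0$ states that along this flow
\begin{equation}\label{transport}
  \dot G=MG+GM^T .
\end{equation}
So $G$ changes by congruence, and its numbers of positive, zero and negative
eigenvalues are constant. Now $G$ is congruent to
$E\oplus E^{-1}(Y-u^Tu)$. A solution of (\ref{leaf}) which meets the $r$-th
largest eigenvalue of $u^Tu(\phi)$ at one point must therefore stay equal to
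it. Hence \emph{each ordered eigenvalue of $u^Tu$ is a solution of
(\ref{leaf}) on all of $I$}. The same holds for $uu^T$, using $F>0$. For one
spinor this is the BPS solution $Y=u^2$ of \cite{BGK}.

If $p\ne q$, one of $u^Tu$ and $uu^T$ has the eigenvalue zero for all
$\phi$. Thus $Y\equiv0$ solves (\ref{leaf}), which means
$v(\phi,0)\equiv0$.

If $p=q\ge2$, there is for each $l$ an index $i\ne l$, and the Jacobi
identity gives
\begin{equation}\label{QQS}
  \{Q_i,U_{lj}\}+\{Q_l,U_{ij}\}=0\qquad(i\ne l).
\end{equation}
Take the coefficient of $Q_i$ in the part linear in the dilatini, at
$E=F=0$. The bosonic part of $U$ contributes $-\half u'_{lj}$. The quadratic
part contributes smooth coefficients times entries of $G$, hence terms
linear in $u$. So $u$ solves a homogeneous linear system of ordinary
differential equations with smooth coefficients. \emph{It vanishes
identically or nowhere.} The largest eigenvalue of $u^Tu$ is then
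identically zero or everywhere positive. This proves necessity in (B).

\subsection{General Solution with $O(N)$ Covariance}\label{sec:gen}

Now take any $O(N)$ covariant minimal extension with $N\ge2$ and $u\ne0$,
near a point with $\phi=\phi_1$ and $E=E_1>0$. The case $E<0$ is the same
up to signs, with $|E|$ in the roots and logarithms. We use the splitting
argument of Weinstein \cite{Wein}.

The functions $\phi$, $\ln E$ and $\theta_i=Q_i/\sqrt E$ have constant,
nondegenerate brackets. Their Hamiltonian vector fields therefore
supercommute and are transverse to the slice $\phi=\phi_1$, $E=E_1$,
$\theta=0$. By the Frobenius theorem each function on the slice has a unique
local extension which commutes with $\phi,E,\theta$. Let $C$ and $\eta_i$ be
the extensions of $Y-u^2$ and $\sqrt E\,S_i$. By uniqueness they are an
$O(N)$ scalar and vector, and by the Jacobi identity their brackets depend
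on $C$ and $\eta$ only.

All $O(N)$ covariants are built from the vectors themselves and
$\delta_{ij}$. Since $\eta\cdot\eta=0$ and $\eta_i\eta_j$ is antisymmetric,
\begin{equation}
  \{\eta_i,\eta_j\}=\mu(C)\,\delta_{ij},\qquad \{C,\eta_i\}=f(C)\,\eta_i .
\end{equation}
At $\phi=\phi_1$, $E=E_1$ the condition $\{\theta,\eta\}=0$ gives
$\eta=\sqrt E\,S-u\theta+O(\chi^3)$, so $\mu=Y-u^2=C$. Then
$0=\{C,\{\eta_1,\eta_1\}\}=2Cf$ forces $f=0$. Consequently
$(\phi,E,C,Q,\Xi=\sqrt E\,\eta)$ obey the linear bracket with $k=0$.

By covariance $ES_i$ is a combination of $\sigma^nQ_i$ and $\sigma^n\Xi_i$
with $n\le N-1$. By (\ref{Lor}) the coefficients depend on $\phi$ and $C$
only. So $S_i$ has the form (\ref{trafo}), with $a=\sum a_n\sigma^n$,
$b=\sum b_n\sigma^n$, $a_0=u$ and $b_0(\phi_1,C)=1$.

Since $\sigma^n\Pi_{12}\ne0$ for $n\le N-2$, comparison of (\ref{SS}) with
(\ref{susy}) shows that (\ref{master}) holds to that order. At order
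$\sigma^n$ the equation contains $a_{n+1}$ with coefficient $2(n+1)u\ne0$,
and no higher coefficient of $a$. The remaining orders can thus be satisfied
by choosing $a_N,a_{N+1},\dots$, which do not affect $S_i$. The same
recursion shows that $b$ determines $a$, while $b_0$ is fixed by $v$ through
(\ref{data}).

Hence \emph{on the dense set $E\ne0$ every such extension is locally given
by (\ref{U})--(\ref{EF}) with $k=0$. For given $v$ and $u$ the freedom
consists of the $N-1$ functions $b_1,\dots,b_{N-1}$ of two variables.} This
completes (A).

Call an extension \emph{balanced} if each term of $U_{ij}$ contains equally
many $Q$'s and $S$'s. Only the last term of (\ref{U}) can violate this.
Since $(Q\cdot S)^{n-1}Q_1Q_2\ne0$ for $n\le N-1$, that term vanishes exactly
if $b_1=\dots=b_{N-1}=0$. So \emph{for given $v$ and $u\ne0$ there is at
most one balanced $O(N)$ covariant extension}. This statement is local, and
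it extends to $E=0$ by continuity.

\subsection{Existence for Arbitrary Potential}\label{sec:ex}

Suppose first that (\ref{leaf}) has a positive solution on $I$, and write it
as $u^2$. Near any point $(\phi_1,Y_1)$ let $y_0(\phi,C)$ be the solution of
(\ref{leaf}) with $y_0(\phi_1,C)=u(\phi_1)^2+C$. Because $u^2$ is itself the
solution with $C=0$, we have $y_0=u^2+Cb_0^2$ with $b_0$ smooth and
positive. Take $b=b_0$ and $a=b\rho$, with $\rho$ given by (\ref{rho}) and
$\rho_0=u/b_0$. This is a balanced extension near $(\phi_1,Y_1)$, smooth
also where $E$ or $F$ vanish. By Sec.~\ref{sec:gen} these local extensions
agree on overlaps. They define a regular extension for every $N\ge2$.

Suppose next that $v(\phi,0)\equiv0$, so that $v=YZ(\phi,Y)$ with $Z$
smooth. Take $u=a=0$ and $b=b_0$ as before. The transformation is now just
$S=bS^0$, $F=b^2F^0$. It does not involve $\sigma$ and can be applied to
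rigid $(p,q)$ supersymmetry for any $p,q$. The result,
\begin{equation}
  U_{ij}=\tfrac14ZQ_iS_j,\quad \{E,S_j\}=\half ZES_j,\quad
  \{F,Q_i\}=-\half ZFQ_i,\quad \{E,F\}=v,
\end{equation}
is manifestly regular. This proves sufficiency in (B).

As an example nonlinear in $Y$, take the scale invariant models
$v=-\phi\,H(Y/\phi^2)$ of \cite{GRZ} with $\phi>0$. Every positive root of
$H(x)=2x$ gives the prepotential $u=\sqrt x\,\phi$, and thus a regular
supergravity for all $N$.

%*********************************************************************
\section{Gauged Extensions}\label{sec:gauged}

By (\ref{symm}), a constant dilaton vacuum $E=F=0$, $\phi=\phi_*$ can
preserve all supersymmetries only if $u_{ij}(\phi_*)=0$. For
$u_{ij}=u\delta_{ij}$ its curvature is proportional to
$v_\phi(\phi_*,0)=-2u'(\phi_*)^2$, so anti-de Sitter space corresponds to a
simple zero of $u$. For $N\ge2$ Sec.~\ref{sec:obs} excludes such a vacuum in
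any regular minimal extension. In (\ref{Burgers}) the reason is visible in
$\rho_\sigma=(k-\rho_\phi)/2\rho$, which also shows how the gauging can
help. In this section $k=1$.

\subsection{One Supersymmetric Vacuum}\label{sec:one}

Assume the hypotheses of (C). We may take the zero at $\phi=0$, and
$u'(0)>0$ since $S\to-S$ reverses the sign of $u$. We have to solve
(\ref{master}) and (\ref{data}) near the whole surface $\sigma=0$. We first
choose $C$, then solve near the origin, and then continue the solution.

The solution of (\ref{leaf}) with value $c$ at $\phi=0$ has the form
$u^2+c\,B(\phi,c)^2$ with $B$ smooth and positive on $I\times\R$. For small
$x$ the equation $u(\phi)=xB(\phi,-x^2)$ has a smooth solution $\phi=h(x)$
with $h(0)=0$ and $h'(0)>0$. The values $h(\pm x)$ are the two horizons
close to the vacuum. A smooth even function of $x$ is a smooth function of
$x^2$ \cite{Whit}, so
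\begin{equation}
  h(x)=m(-x^2)+x\,\nu(-x^2),\qquad m(0)=0,\quad \nu(0)>0,
\end{equation}
with $m,\nu$ smooth near $0$. Choose a diffeomorphism $c\mapsto C$ of $\R$
which equals $c\,\nu(c)^2$ near $0$, and put $b_0=B\sqrt{c/C}$. This gives
the data (\ref{data}), with $y_C>0$. From now on $m$ is regarded as a
function of $C$.

Near the origin, the smooth curve $(\phi-m)^2+C=0$ consists of the points
$\phi=h(x)$, $c=-x^2$. On it $(\phi-m)b_0=xB=u$. Therefore
\begin{equation}
  r_2=\frac{(\phi-m)b_0-u}{(\phi-m)^2+C},\qquad r_1=b_0-(\phi-m)r_2
\end{equation}
are smooth near the origin, and $r_1(0,0)>0$. Introduce a commuting symbol
$\J$ with $\J^2=-K$. At $\sigma=0$ we then have
\begin{equation}\label{factor}
  u+\J b_0=(\phi-m+\J)(r_1+\J r_2)=(\phi-m+\J)\,e^{g_1+\J g_2}.
\end{equation}
The exponential is defined by its power series and is entire in $K$. Smooth
functions $g_1(\phi,C)$, $g_2(\phi,C)$ exist near the origin by the inverse
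function theorem, since at $K=0$ the exponential is $e^{g_1}(1+\J g_2)$.

For $z=a+\J b$ and $\bar z=a-\J b$ one has, where $y$ and $K$ are nonzero,
\begin{equation}
  \frac{w+y_\sigma}y=\partial_\sigma\ln(z\bar z)
  -\frac1{2\J}\,\partial_\phi\ln\frac z{\bar z}.
\end{equation}
The right hand side is additive under multiplication of $z$'s. It vanishes
for $z=\phi-m+\J$, where $w=1$ and $y_\sigma=-1$. For
$z=\exp(\Gamma_\phi+2\J\Gamma_\sigma)$ with any $\Gamma(\phi,\sigma,C)$ it
equals $2\Gamma_{\phi\sigma}-2\Gamma_{\sigma\phi}=0$. Hence
\begin{equation}\label{local}
  a+\J b=(\phi-m+\J)\exp(\Gamma_\phi+2\J\Gamma_\sigma),\qquad
  \Gamma=\int_0^\phi g_1\,d\phi+\half\sigma g_2 ,
\end{equation}
solves (\ref{master}) on a dense set, and by continuity in a full
neighbourhood of the origin. By (\ref{factor}) it has the required values at
$\sigma=0$.

To continue it we use the fact that a scalar quasilinear first order
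equation with smooth noncharacteristic data has a unique smooth solution
near the initial surface. In (\ref{master}) at $\sigma=0$ the coefficient of
$b_\sigma$ is $2Cb_0$, and that of $a_\sigma$ is $2u$.

First extend $a$ with a cutoff function to a neighbourhood of the line
$\phi=\sigma=0$, keeping $a|_{\sigma=0}=u$ and leaving $a$ unchanged near
the origin. For $C\ne0$ solve (\ref{master}) for $b$ with initial value
$b_0$. By uniqueness the result joins (\ref{local}), so we have a solution
near the whole line. Next extend $b$ in the same way to a neighbourhood of
the surface $\sigma=0$, keeping $b|_{\sigma=0}=b_0$ and leaving $b$
unchanged near the line. For $\phi\ne0$, where $u\ne0$, solve (\ref{master})
for $a$ with initial value $u$. Again the pieces join by uniqueness.

The data (\ref{data}) cover all of $I\times\R$. Thus (\ref{U})--(\ref{EF})
\emph{is a regular gauged extension with prepotential $u$, for every $N$},
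which proves (C).

For special prepotentials one may take $b=1$. Differentiation shows that
$\phi=a+f(a^2-\sigma)$ solves (\ref{Burgers}) for any $f$. For instance
\begin{equation}\label{glob}
  \phi=a+\varepsilon\sqrt{1+a^2-\sigma},\qquad
  \sigma=Q\cdot S-\tfrac18T^2,\qquad |\varepsilon|<1,
\end{equation}
determines $a$ smoothly for all $\phi$ and all $T$. It is a nonlinear
deformation of $osp(N|2)$ JT supergravity with no restriction on the
R-charge.

\subsection{Several Supersymmetric Vacua}

Now consider any regular gauged extension with $N\ge3$, not necessarily of
the form (\ref{U}). By covariance, at $\chi=0$,
\begin{equation}
  U_{ij}=u\,\delta_{ij}+\kappa(\phi,E,F)\,T_{ij}+O(T^2).
\end{equation}
Let $\phi_*$ be a zero of $u$. At $\phi=\phi_*$, $E=F=T=0$ the matrix $G$
vanishes, and the part of (\ref{QQS}) linear in the dilatini reads
$(\half u'+\kappa)(Q_i\delta_{lj}+Q_l\delta_{ij})=0$. So
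$\kappa=-\half u'(\phi_*)$ there. By Lorentz invariance and continuity
$\kappa$ has the same value at $\phi=\phi_*$, $E=1$, $F=0$.

Put $E=1$ and $\chi=0$, and let $T_{12}=-T_{21}=\tau$ be the only nonzero
components of $T$. The stabilizer $SO(2)\times O(N-2)$ of this point forces
\begin{equation}
  U=\begin{pmatrix}\alpha&\beta\\-\beta&\alpha\end{pmatrix}
    \oplus\gamma\,1_{N-2},
\end{equation}
with functions of $(\phi,Y,\tau)$. A reflection shows that $\alpha$,
$\gamma$ and $\hat v=\{E,F\}$ are even in $\tau$, while $\beta$ is odd. At
$\tau=0$ we have $\alpha=\gamma=u$ and $\hat v=v$.

The flow of $\ln E$ keeps $\tau$ fixed. The matrix $M$ commutes with the
stabilizer, so (\ref{transport}) holds for each of the two blocks
separately. They degenerate at $Y=\alpha^2+\beta^2$ and at $Y=\gamma^2$,
respectively. For $\phi$ in a compact interval and small $\tau$ these
equations have unique smooth solutions $Y_1(\phi,\tau)$ and $Y_2(\phi,\tau)$
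close to $u^2$, both even in $\tau$. The rank of each block is constant
along the flow, so both solve $dY/d\phi=-\hat v$. Subtracting the two
equations gives
\begin{equation}
  Y_1-Y_2=\tau^2\Delta(\phi)+O(\tau^4),\qquad
  \Delta'=-v_Y(\phi,u^2)\,\Delta .
\end{equation}
At a zero of $u$ both $\alpha$ and $\gamma$ are $O(\tau^2)$, so
$\Delta(\phi_*)=\kappa^2=\frac14u'(\phi_*)^2$. It follows that
\begin{equation}\label{radii}
  u'(\phi_*)^2\,\exp\int^{\phi_*}v_Y(\phi,u^2)\,d\phi
\end{equation}
\emph{is the same at all zeros of $u$}, which is (D).

For $v=V(\phi)$ this says that all maximally supersymmetric vacua at $T=0$
have the same curvature. For example, $u=\phi^3-\phi$ with $v=-(u^2)'$ has
$u'^2=4,1,4$ at its zeros. It defines a regular supergravity for $N=1$
\cite{EKS} and for $N=2$ \cite{BK2}, but no regular gauged one for any
$N\ge3$. The argument needs the second block, which is absent for $N=2$.

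%*********************************************************************
\section{Supergravity Actions}\label{sec:action}

\subsection{Bosonic Potential Linear in $Y$}

For (\ref{vdil}) let $\zeta'=Z$ and $W'=e^\zeta V$. The solutions of
(\ref{leaf}) are $Y=e^{-\zeta}(c-W)$. By (B), \emph{a regular minimal
extension with $N\ge2$ exists if and only if $W$ is bounded above on $I$.}
In that case choose the integration constant so that $W<0$, and set
\begin{equation}
  b=e^{-\zeta/2},\qquad \rho_0=\sqrt{-W},\qquad
  \sigma=e^{\zeta/2}\,Q\cdot S .
\end{equation}
With $\rho(\phi,\sigma)$ from (\ref{rho}) and $DX=dX+\{X,\phi\}\omega$, the
action (\ref{gPSM}) for every $N$ is
\begin{align}
  L=\int\;&d\phi\,\omega+DE\,e_{++}+DF\,e_{--}+DQ_i\,\psi_{+i}
     +DS_i\,\psi_{-i}+\big(ZY-2b^2\rho\rho_\phi\big)e_{--}e_{++}\notag\\
   &+\big(\half ZES_i-b\rho_\phi Q_i\big)\psi_{-i}e_{++}
    +\big(b\rho_\phi S_i-\half ZFQ_i\big)\psi_{+i}e_{--}\notag\\
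   &+\half E\,\psi_{+i}\psi_{+i}+\half F\,\psi_{-i}\psi_{-i}
    +\big(b\rho\,\delta_{ij}+\rho_\sigma S_iQ_j+\tfrac14ZQ_iS_j\big)
     \psi_{-j}\psi_{+i}. \label{action}
\end{align}
Its local symmetries are (\ref{symm}), and the conserved mass is
$C=e^\zeta Y-\rho^2$ with
\begin{equation}
  \rho^2=\rho_0^2-\rho_0'\,\sigma+\tfrac14(\ln\rho_0)''\,\sigma^2+\dots
\end{equation}
For $N=1$ the series stops after two terms, and one recovers the model of
Sec.~5.5 of \cite{EKS}.

In (\ref{action}) $U_{ij}$ does not depend on $X^a$. Conversely, take an
$O(N)$ covariant minimal extension with $N\ge2$ and $u\ne0$ which has this
property. By (\ref{Lor}) it is balanced. The coefficient $-b_\phi/2b$ of
$Q_1S_2$ in $U_{12}$ depends on $\phi$ only, so by (\ref{data}) $v$ is linear
in $Y$. By Sec.~\ref{sec:gen} the action is therefore (\ref{action}), up to
$S\to-S$. This is the counterpart for all $N$ of the uniqueness found in
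\cite{BK1}.

\subsection{Particular Models}

In the first three examples $\phi>0$. Spherically reduced Einstein gravity
in four dimensions has $Z=-1/(2\phi)$ and $V=-\lambda^2$, so
$\rho_0^2=2\lambda^2\sqrt\phi$. By (\ref{rho}) all fermionic couplings of
its $(N,N)$ extension follow from one algebraic equation,
\begin{equation}
  \rho^5-4\lambda^4\phi\,\rho+2\lambda^4\sigma=0,\qquad
  \sigma=\phi^{-1/4}\,Q\cdot S .
\end{equation}
For the string black hole, $Z=-1/\phi$ and $V=-\lambda^2\phi$, we have
$\rho_0^2=\lambda^2\phi$ and
\begin{equation}
  2\rho^3-2\lambda^2\phi\,\rho+\lambda^2\sigma=0,\qquad
  \sigma=\phi^{-1/2}\,Q\cdot S .
\end{equation}
The Reissner-Nordstr\"om potential, $Z=-1/(2\phi)$ and
$V=-\lambda^2(1-r_0^2/\phi)$, admits the prepotential
$u=\sqrt2\lambda(\sqrt\phi-r_0)$, whose BPS solution is the extremal black
hole. It has one simple zero, so (C) provides a gauged extension for every
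$N$. The same holds for $u=\sinh\phi$ with $Z=0$.

\subsection{Solution of the Minimal Models}

The field equations of (\ref{gPSM}) are $dX^I+P^{IJ}A_J=0$ and
$dA_I+\half(\partial_IP^{JK})A_KA_J=0$. For $k=0$ and $E>0$ use the
coordinates $\bar X=(\phi,\ell,C,\theta,\eta)$ with $\ell=\ln E$,
$\theta=Q/\sqrt E$ and $\eta=(ES-aQ)/(b\sqrt E)$. The only nonzero brackets
are
\begin{equation}
  \{\phi,\ell\}=1,\qquad \{\theta_i,\theta_j\}=\delta_{ij},\qquad
  \{\eta_i,\eta_j\}=C\delta_{ij}.
\end{equation}
The integration now proceeds as it does for $N\le2$ in \cite{EKS,BK3}.
Locally the general solution has constant $C$ and
\begin{equation}
\begin{gathered}
  \bar A_\phi=d\ell,\qquad \bar A_\ell=-d\phi,\qquad
  \bar A_{\theta_i}=-d\theta_i,\qquad \bar A_{\eta_i}=d\xi_i,\\
  \eta_i=\eta^0_i-C\xi_i,\qquad \bar A_C=df+\half\xi_i\,d\xi_i ,
\end{gathered}
\end{equation}
with arbitrary functions $\phi,\ell,f,\theta_i,\xi_i$ and odd constants
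$\eta^0_i$. The geometric fields are $A_I=(\partial_I\bar X^J)\bar A_J$.
No division by $C$ occurs, so the BPS sector $C=0$ is included.

%*********************************************************************
\section{Summary and Outlook}

For any number of supersymmetries, the construction of pure dilaton
supergravity reduces to the scalar equation (\ref{master}). With minimal
field content this gives the closed action (\ref{action}), the general
$O(N)$ covariant solution, and an exact existence criterion for arbitrary
$v(\phi,Y)$. A bosonic theory with a regular minimal $(2,2)$ extension has
one for every $N$, so there is no upper bound on $N$ in these theories. With
a gauged $SO(N)$ one maximally supersymmetric anti-de Sitter vacuum can
always be accommodated under the hypotheses of (C), whereas several must
satisfy (\ref{radii}) once $N\ge3$.

Some questions are not settled here. We have not shown that (\ref{radii}) is
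sufficient. The gauged theories of Sec.~\ref{sec:one} are guaranteed to be
smooth only near $T=0$, although (\ref{glob}) is smooth everywhere. Gaugings
without $O(N)$ covariance, such as the $SU(2)$ of $psu(1,1|2)$, are not
covered by (C) and (D). Finally, we have not considered matter couplings,
which may well restrict $N$.

%*********************************************************************
\appendix
\section{Notation and Identities}\label{app}

Repeated indices are summed, $Q\cdot S=Q_iS_i$, and a prime denotes
$d/d\phi$. The bracket is even and obeys
\begin{equation}
  \{f,g\}=-(-1)^{fg}\{g,f\},\qquad
  \{f,gh\}=\{f,g\}h+(-1)^{fg}g\{f,h\}.
\end{equation}
For even $f,g$ and odd $x,x'$ this gives
\begin{equation}\label{product}
  \{fx,gx'\}=fg\{x,x'\}+f\{x,g\}x'+g\{x',f\}x+\{f,g\}xx' .
\end{equation}
Differential forms follow \cite{EKS}: wedge symbols are omitted,
$A_IA_J=-(-1)^{IJ}A_JA_I$, and $d$ acts from the right, so that
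$d(\xi\,d\xi)=-d\xi\,d\xi$. Our normalization corresponds to
$\tilde u_0=1/\sqrt2$ and $u\to-u$ in \cite{EKS}. Constant phases have been
absorbed into $X^{\pm\pm}$ and $\chi^\pm$, so that all coefficients are real.

\end{document}
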